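\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cl}{\mathcal}
\newcommand{\Amap}{\mathsf A}
\newcommand{\Emap}{\mathsf E}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\cS}{\overline\Sigma}
\DeclareMathOperator{\dist}{dist}

\title{Dithered Quantization of Structured Measurements:\\ Optimal Error Decay under the RIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu and Jacques showed that low-complexity signals can be estimated from $m$ dithered, uniformly quantized measurements whenever the sensing matrix has the restricted isometry property (RIP). Their uniform error bounds decay like $m^{-1/16}$ on convex sets and like $m^{-1/2}$ on sparse vectors. The optimal rates found since then require independent sub-Gaussian rows.

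We determine the optimal rates for RIP matrices, up to logarithmic factors. On convex sets, projected back projection attains $m^{-1/4}$ uniformly, and no decoder does better under the RIP alone. If the matrix also has bounded entries, then, at resolution $\delta$, a linear program reaches the error $(\delta k/m)^{1/3}+(k/m)^{1/2}$ on all compressible signals and $\delta k/m$ on any fixed $k$-sparse signal. The last rate is uniform for partial random circulant matrices. For partial Hadamard matrices it is not: their optimal uniform rate is $\delta\min\{k^{3/2}/m,(k/m)^{1/2}\}$.
\end{abstract}

\section{Introduction}

Compressive sensing (CS) estimates a signal $x\in\R^n$ of low complexity from the observations $\Phi x$, where $\Phi\in\R^{m\times n}$ has few rows. Its standard hypothesis is the restricted isometry property (RIP). Under it, $\ell_1$-minimization has an error of order at most $\sigma_k(x)/\sqrt k$, where $\sigma_k(x)$ is the $\ell_1$-distance from $x$ to the $k$-sparse vectors \cite{FR}. The RIP is useful because it also holds for the structured matrices met in applications, such as subsampled orthogonal transforms and subsampled convolutions.

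\paragraph{The quantized sensing model:} We study the observations
\begin{equation}\label{eq:model}
y=\Amap(x):=\cl Q(\Phi x+\xi),\qquad \cl Q(t):=\delta\lfloor t/\delta\rfloor,
\end{equation}
where $\cl Q$ acts on each entry and the \emph{dither} $\xi$ is uniform on $[0,\delta]^m$ and independent of $\Phi$.

Xu and Jacques \cite{XJ} analyzed the projected back projection (PBP), which projects $\frac1m\Phi^\top y$ onto the signal set $\cl K$. Their main result \cite[Sec.~7.3]{XJ} holds for every RIP matrix distribution. Up to logarithms, it bounds the error by $(1+\delta)(k/m)^{1/2}$ on $k$-sparse vectors of the unit ball. On a symmetric convex set of radius one and Gaussian mean width $w(\cl K)$, the uniform bound is
\begin{equation}\label{eq:old}
(1+\delta)^{1/2}\big(w(\cl K)^2/m\big)^{1/16},
\end{equation}
and the exponent becomes $1/8$ for a fixed signal. They asked whether a method such as basis pursuit can be adapted to give an error $O(\delta m^{-1/p})$ for arbitrary RIP matrices. They also asked whether, for such matrices, sparse signals with the same observations are at distance $O(1/m)$.

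\paragraph{Main results:} We omit logarithmic factors in this summary.

First, the exponent $1/16$ in \eqref{eq:old} can be replaced by $1/4$, for the same estimator and under the same hypotheses (Thm.~\ref{thm:pbp}). For one RIP matrix distribution, no decoder has a better exponent (Prop.~\ref{prop:block}).

Second, \emph{consistent basis pursuit} (CoBP) has uniform error $\sigma_k(x)/\sqrt k+\delta(k/m)^{1/2}$ for every RIP matrix (Thm.~\ref{thm:cobp}(a)). This is also optimal. The answer to the first question is thus yes for basis pursuit, and the answer to the second is no.

Third, these limits disappear when the entries of the RIP matrix are bounded, as for partial DCT, Hadamard and circulant matrices. Each fixed $x\in\R^n$ is then recovered by CoBP, with high probability, up to
\[
\|\hat x-x\|\ \lesssim\ \frac{\sigma_k(x)}{\sqrt k}+\delta\,\frac km .
\]
All compressible signals are recovered simultaneously up to $(\delta k/m)^{1/3}+(k/m)^{1/2}$ (Thm.~\ref{thm:cobp}(b,c)). These are the optimal rates of Gaussian matrices, although the dither is the only randomness used. Thm.~\ref{thm:cobp} also covers low-rank matrices.

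Fourth, whether the rate $\delta k/m$ holds uniformly depends on the matrix. It does for partial random circulant matrices (Cor.~\ref{cor:cases}). For random partial Hadamard matrices, CoBP attains $\delta\min\{k^{3/2}/m,(k/m)^{1/2}\}$, and no dither and no decoder can do better (Thm.~\ref{thm:had}). At $m=k^2$, uniformity therefore costs a factor $\sqrt k$.

\paragraph{Two uses of the dither:} The proof of \eqref{eq:old} controls the correlation between the quantization error at $a=\Phi x$ and a test vector $b$, through a very fine covering of $\cl K$. We instead smooth the $i$th quantizer over a width proportional to $|b_i|$. Every term of the correlation then has the same Lipschitz constant in $a_i$, however uneven $b$ is, and one Gaussian comparison bounds the supremum.

The faster rates come from a count. If two signals in an $\ell_1$-ball of radius $R$ have the same observations and $\Phi$ has bounded entries, then at most about $\delta R^2/t^3$ of their linear measurements differ by more than $t$. Integrating in $t$ and using the RIP bounds their distance $r$ by $(\delta R^2/m)^{1/3}$. Around a sparse signal one may take $R\asymp\sqrt k\,r$, which gives $r\lesssim\delta k/m$.

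\paragraph{Paper organization:} Sec.~\ref{sec:related} reviews earlier work and Sec.~\ref{sec:prelim} collects definitions and standard tools. Sec.~\ref{sec:pbp} treats PBP. Sec.~\ref{sec:cons} bounds the distance between consistent measurement vectors, and Sec.~\ref{sec:cobp} deduces the error decay of CoBP. The lower bounds are in Sec.~\ref{sec:lower}. Two auxiliary lemmas are proved in the appendices.

\paragraph{Conventions and notations:} We assume $n\ge2$. The Euclidean norm and unit ball are $\|\cdot\|$ and $\B^n$. A bounded set $\cl S$ has radius $\|\cl S\|=\sup_{v\in\cl S}\|v\|$ and Gaussian mean width $w(\cl S)=\E\sup_{v\in\cl S}\scp gv$, with $g$ standard Gaussian. This width is translation invariant, and $w(\cl S-\cl S)=2w(\cl S)$. A set is star-shaped if $\theta\cl S\subset\cl S$ for $0\le\theta\le1$. The rows of $\Phi$ are $\varphi_1,\dots,\varphi_m$. Logarithms are natural. The constants $C,c>0$ and those hidden in $\lesssim,\gtrsim,\asymp$ are universal. Unless stated otherwise, $\Phi$ is fixed and probabilities refer to $\xi$.

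\section{Related works}\label{sec:related}

Table~\ref{tab} compares our bounds with those of \cite{XJ}. We discuss only non-adaptive, memoryless quantizers. Noise shaping gives faster decay, also for structured matrices \cite{HS}, but it is a different acquisition model.

\begin{table}[t]
\centering\footnotesize\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|l|}\hline
Matrices&Signals&Bound of \cite{XJ}&This paper&Lower bound\\\hline
RIP&convex, uniform&$(w^2/m)^{1/16}$&$(w^2/m)^{1/4}$&Prop.~\ref{prop:block}\\
RIP, bounded entries&compressible, uniform&$(k/m)^{1/16}$&$(k/m)^{1/3}$&Prop.~\ref{prop:info}\\
RIP, bounded entries&sparse, fixed&$(k/m)^{1/2}$&$k/m$&Prop.~\ref{prop:info}\\
RIP, bounded entries&sparse, uniform&$(k/m)^{1/2}$&$\min\{k^{3/2}/m,(k/m)^{1/2}\}$&Thm.~\ref{thm:had}\\
Partial circulant&sparse, uniform&$(k/m)^{1/2}$&$k/m$&Prop.~\ref{prop:info}\\\hline
\end{tabular}
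\caption{Reconstruction errors at $\delta=1/2$, up to logarithms. Each new bound is matched by a lower bound for some matrices and sets of the class in its row.}\label{tab}
\end{table}

\paragraph{Matrices with independent sub-Gaussian rows:} For these, Chen, Liu, Ding and Ng improved the exponent in \eqref{eq:old} to $1/8$ \cite[App.~D]{CLDN}. The exponent $1/4$ is known for the generalized Lasso \cite{GS} and for a one-bit analogue of PBP \cite{DM1}. Jung, Maly, Palzer and Stollenwerk reached $1/3$ with a convex program \cite{JMPS}. For sparse signals and Gaussian matrices, Jacques proved that consistent sparse estimates have error of order $k/m$, up to logarithms \cite{J1}. Chen and Yuan attained both $k/m$ and $(k/m)^{1/3}$ by projected gradient descent \cite{CY}. Chen, Mazumdar and Yuan proved that the exponent $1/3$ is optimal in one-bit models \cite{CMY}. Recent work on non-linear observations also gives instance optimal bounds \cite{CM}, and uniform rates within logarithms of the non-uniform ones \cite{ABC}.

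\paragraph{Structured matrices:} Dirksen, Jung and Rauhut obtained the decay $m^{-1/6}$ for consistent $\ell_1$-minimization with partial Gaussian circulant matrices and an additional Gaussian dither \cite{DJR}. Dirksen and Mendelson obtained $(k/m)^{1/2}$ for sparse signals, partial circulant matrices and dithered one-bit measurements \cite{DM2}. Their result tolerates noise and is optimal when the noise is substantial, whereas our model is noiseless. To our knowledge, no decay faster than $m^{-1/2}$ was known in model \eqref{eq:model} for sparse recovery with partial circulant matrices or with general bounded RIP matrices.

\paragraph{Consistent reconstruction:} CoBP was analyzed in \cite{MJ}, with the decay $m^{-1/4}$ for sub-Gaussian matrices. For a fixed signal and a known dither, \eqref{eq:model} is closely related to regression with uniform noise. There, Yi and Neykov proved rates of order $1/m$ for $\ell_\infty$-type estimators, including a sparse one, under random designs \cite{YN}.

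\paragraph{Origin of the tools:} Softening a quantizer is an idea from \cite{PV,J2}; see also \cite{GS}. What we add is the dependence of the softening width on the test vector. Lemma~\ref{lem:cover} is Zhang's covering argument \cite{Z}, run in the matrix case with the potential used in online learning of quantum states \cite{A}. Lemma~\ref{lem:circ} is a variant of the growth property of \cite{DM2}. Both lemmas are proved here for completeness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sparse and low-rank models}

We treat two models together.
\begin{itemize}
\item (\emph{vectors}) $\Sigma_k$ is the set of $k$-sparse vectors, $\|\cdot\|_\sharp=\|\cdot\|_1$, $\|\cdot\|_\flat=\|\cdot\|_\infty$, and $d=1$.
\item (\emph{matrices}) $\R^n=\R^{n_1\times n_2}$, $\Sigma_k$ is the set of matrices of rank at most $k$, $\|\cdot\|_\sharp$ and $\|\cdot\|_\flat$ are the nuclear and operator norms, and $d=n_1+n_2$.
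\end{itemize}
Let $\B_\sharp$ be the unit ball of $\|\cdot\|_\sharp$. The \emph{compressible} signals form the set $\cS_k=\sqrt k\,\B_\sharp\cap\B^n$. We write $x_{[k]}$ for the truncation of $x$ to its $k$ largest entries or singular values, and $\sigma_k(x)=\|x-x_{[k]}\|_\sharp$. For $0<\eta\le1$, the set $\Sigma_k\cap\B^n$ contains an $\eta$-net $\cl N$ with \cite{FR,CP}
\begin{equation}\label{eq:net}
\log|\cl N|\lesssim kd\log(9n/\eta).
\end{equation}
We also use the standard implication
\begin{equation}\label{eq:cone}
\|x+h\|_\sharp\le\|x\|_\sharp\quad\Longrightarrow\quad\|h\|_\sharp\le2\sqrt k\,\|h\|+2\sigma_k(x).
\end{equation}
To check it, let $x^*_j$ and $h^*_j$ be the magnitudes, or singular values, in decreasing order. Mirsky's inequality gives $\sum_j|x_j^*-h_j^*|\le\|x+h\|_\sharp\le\sum_jx_j^*$. Hence $\sum_{j>k}h^*_j\le\sum_{j\le k}h_j^*+2\sigma_k(x)$.

\subsection{Restricted isometries}

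Put $q(v)=\frac1m\|\Phi v\|^2-\|v\|^2$. Following \cite[Def.~3.2]{XJ}, a random $\Phi$ has a \emph{RIP matrix distribution} for a bounded symmetric set $\cl K$ if
\begin{equation}\label{eq:distr}
m\gtrsim\theta^{-2}\|\cl S\|^{-2}w(\cl S)^2\,\cl P_{\log}\quad\Longrightarrow\quad\Prob\Big[\sup_{v\in\cl S}|q(v)|\le\theta\|\cl S\|^2\Big]\ge1-\zeta .
\end{equation}
Here $\cl S$ ranges over the sums $\cl K+\dots+\cl K$ and the local sets $(\cl K-\cl K)\cap\eta\B^n$, and $\cl P_{\log}\ge1$ is polylogarithmic in $m,n,1/\theta,1/\zeta$. Sub-Gaussian matrices and subsampled bounded orthogonal matrices with random column signs are examples \cite{LMPV,ORS}.

For CoBP we need only the classical property. We say that $\Phi$ has the \emph{RIP of order $s$} if $|q(v)|\le\frac12\|v\|^2$ on $\Sigma_s$. In that case every $h\in\R^n$ satisfies
\begin{equation}\label{eq:shell}
\|h\|\le\sqrt{2/m}\,\|\Phi h\|+3\|h\|_\sharp/\sqrt s .
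\end{equation}
Indeed, split $h=h_0+h_1+\cdots$ into blocks of $s$ entries or singular values, in decreasing order. Then $\sum_{j\ge1}\|h_j\|\le\|h\|_\sharp/\sqrt s$ and $\|h_0\|\le\sqrt{2/m}\,\|\Phi h\|+\sqrt3\sum_{j\ge1}\|h_j\|$.

If $s\ge576k$, then \eqref{eq:shell} yields
\begin{equation}\label{eq:RE}
\tfrac1m\|\Phi v\|^2\ge\tfrac18\qquad\text{for all }v\in\cl U_k:=\{v:\|v\|=1,\ \|v\|_\sharp\le4\sqrt k\}.
\end{equation}
Finally, we set
\[
\mu:=\max_i\|\varphi_i\|_\flat,\qquad L_0:=\log(2n)\log(2m+1).
\]
In the vector model, $\mu$ is the largest magnitude of an entry of $\Phi$. In both models, $\|\Phi v\|_\infty\le\mu\|v\|_\sharp$.

\subsection{The two decoders}\label{sec:decoders}

The PBP estimate over a compact set $\cl K$ is any point of $\cl K$ nearest to $\frac1m\Phi^\top y$. The CoBP estimate uses the dither, and is any solution of
\begin{equation}\label{eq:cobp}
\min_z\|z\|_\sharp\quad\text{subject to}\quad y_i\le\scp{\varphi_i}z+\xi_i\le y_i+\delta,\quad1\le i\le m .
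\end{equation}
This is a linear program for vectors and a semidefinite program for matrices. It does not depend on $k$.

Two signals $x,x'$ are \emph{consistent} if $\Amap(x)=\Amap(x')$. Likewise, $a,a'\in\R^m$ are consistent if $\cl Q(a+\xi)=\cl Q(a'+\xi)$. We call $x'$ a \emph{competitor} of $x$ if they are consistent and $\|x'\|_\sharp\le\|x\|_\sharp$. If $\hat x$ solves \eqref{eq:cobp}, then $x+\theta(\hat x-x)$ is a competitor of $x$ for every $0\le\theta<1$. A bound on the distance from $x$ to all its competitors therefore also bounds $\|\hat x-x\|$.

\subsection{Probabilistic tools}

The Sudakov--Fernique inequality states that, of two centered Gaussian processes, the one with smaller $L_2$ increments has the smaller expected supremum \cite[Thm.~7.2.11]{V}.

We also use the functional Hoeffding inequality \cite[Thm.~3.26]{W}. Let $X_i$ be independent and $Z=\sup_f\sum_if_i(X_i)$, where $f$ ranges over a separable class with $\sup_f\sum_i\|f_i\|_\infty^2\le\sigma^2$. Then
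\begin{equation}\label{eq:hoeff}
\Prob\big[Z>\E Z+4\sigma\sqrt u\,\big]\le e^{-u},\qquad u>0.
\end{equation}

\section{PBP reconstruction error}\label{sec:pbp}

\subsection{Limited projection distortion of the dithered quantizer}

Let $\Emap(a)=\cl Q(a+\xi)-a$ for $a\in\R^m$. The next proposition sharpens the limited projection distortion (LPD) bounds of \cite[Sec.~6]{XJ}.

\begin{proposition}[LPD from Gaussian mean widths]\label{prop:lpd}
Let $\cl J,\cl J'\subset\R^m$ be bounded and non-empty, and let $u>0$. With probability at least $1-e^{-u}$,
\[
\sup_{a\in\cl J,\,b\in\cl J'}\scp{\Emap(a)}b\ \le\ 4\delta\,w(\cl J')+9\,\|\cl J'\|\sqrt{\delta\,w(\cl J)+\delta^2u}.
\]
\end{proposition}

\begin{proof}
We may assume $B:=\|\cl J'\|>0$. The function $e(t)=\cl Q(t)-t+\delta/2$ is $\delta$-periodic, has mean zero over a period, and is bounded by $\delta/2$. Given $\Lambda>0$, define for scalars $t,b$
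\[
G(t,b)=\sup_{t'\in\R}\big\{b\,e(t')-\Lambda|t-t'|\big\}.
\]
Then $b\,e(t)\le G(t,b)\le\delta|b|/2$. Moreover, $G$ is $\delta$-periodic and $\Lambda$-Lipschitz in $t$, and $(\delta/2)$-Lipschitz in $b$.

We claim that the mean of $G(\cdot,b)$ over a period is at most $\delta b^2/\Lambda$. If $|b|>\Lambda$, this follows from $G\le\delta|b|/2$. Suppose $|b|\le\Lambda$. For $t'$ in the quantization cell of $t$, we have $b(e(t')-e(t))\le\Lambda|t-t'|$. For all other $t'$, we have $|t-t'|\ge\dist(t,\delta\Z)$ and $b(e(t')-e(t))\le\delta|b|$. Hence
\[
G(t,b)-b\,e(t)\le\big(\delta|b|-\Lambda\dist(t,\delta\Z)\big)_+ .
\]
The mean of the right side is at most $\frac2\delta\int_0^\infty(\delta|b|-\Lambda t)_+\,dt=\delta b^2/\Lambda$, as claimed.

For vectors $a,b$, put $F_i(a,b)=G(a_i+\xi_i,b_i)+b_i(\xi_i-\delta/2)$. These functions are independent, and they satisfy
\begin{gather*}
b_i\Emap(a)_i\le F_i(a,b),\qquad|F_i(a,b)|\le\delta|b_i|,\qquad\E F_i(a,b)\le\delta b_i^2/\Lambda,\\
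\sum_i\big(F_i(a,b)-F_i(a',b')\big)^2\le2\Lambda^2\|a-a'\|^2+2\delta^2\|b-b'\|^2 .
\end{gather*}
Let $Z=\sup_{a,b}\sum_iF_i(a,b)$. Symmetrization, followed by the comparison of random signs with standard Gaussians $g_i$, gives
\[
\E Z\le\delta B^2/\Lambda+\sqrt{2\pi}\;\E\sup_{a,b}\sum_ig_iF_i(a,b).
\]
Conditionally on $\xi$, we compare the last process with $\sqrt2\,(\Lambda\scp{g'}a+\delta\scp{g''}b)$, where $g',g''$ are independent standard Gaussian vectors. Sudakov--Fernique and $2\sqrt\pi\le4$ yield
\[
\E Z\le\delta B^2/\Lambda+4\Lambda w(\cl J)+4\delta w(\cl J').
\]
By \eqref{eq:hoeff}, $Z\le\E Z+4\delta B\sqrt u$ with probability at least $1-e^{-u}$. The choice $\Lambda=B\,(u+w(\cl J)/\delta)^{-1/2}$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:lpd}
Let $\cl J\subset\R^m$ be bounded and non-empty, $u>0$, and $\kappa=\sqrt{\delta w(\cl J)+\delta^2u}$. With probability at least $1-e^{-u}$,
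\begin{equation}\label{eq:homog}
\scp{\Emap(a)}b\le17\kappa\max(\kappa,\|b\|)\qquad\text{for all }a\in\cl J,\ b\in\cl J-\cl J .
\end{equation}
On this event, all consistent $a,a'\in\cl J$ satisfy $\|a-a'\|\le34\kappa$.
\end{corollary}

\begin{proof}
Take $\cl J'=\{\theta b:0\le\theta\le1,\ b\in\cl J-\cl J\}\cap\kappa\B^m$. Since $w(\cl J')\le2w(\cl J)$, Prop.~\ref{prop:lpd} gives the bound $17\kappa^2$ on $\cl J\times\cl J'$. Rescaling $b$ gives \eqref{eq:homog}. If $a,a'$ are consistent, then $b:=a'-a=\Emap(a)-\Emap(a')$. Thus $\|b\|^2=\scp{\Emap(a)}b+\scp{\Emap(a')}{-b}\le34\kappa\max(\kappa,\|b\|)$.
\end{proof}

\subsection{Bounded, star-shaped sets}

\begin{theorem}[Uniform PBP error]\label{thm:pbp}
Let $\cl K\subset\B^n$ be compact and star-shaped, $0<\epsilon\le1$, and $m\ge\epsilon^{-2}w(\cl K)^2$. Suppose that
\begin{equation}\label{eq:hyp}
|q(v)|\le\epsilon\ \text{ on }\cl K-\cl K,\qquad\|\Phi v\|\le\epsilon\sqrt{2m}\ \text{ on }(\cl K-\cl K)\cap\epsilon\B^n .
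\end{equation}
Then, with probability at least $1-e^{-\epsilon^2m}$, the PBP estimate of every $x\in\cl K$ satisfies
\[
\|\hat x-x\|\le140\sqrt{(1+\delta)\epsilon}.
\]
\end{theorem}

\begin{proof}
The error never exceeds $2$, so we may assume $\delta\epsilon\le1$.

We first bound $w(\Phi\cl K)$. Since $\cl K-\cl K$ is star-shaped, \eqref{eq:hyp} gives $\|\Phi v\|\le\sqrt{2m}\,\|v\|$ for all $v\in\cl K-\cl K$ with $\|v\|\ge\epsilon$. Let $\cl G$ be a maximal $\epsilon$-separated subset of $\cl K$. Sudakov--Fernique gives $w(\Phi\cl G)\le\sqrt{2m}\,w(\cl K)$. Also $\Phi\cl K\subset\Phi\cl G+\epsilon\sqrt{2m}\,\B^m$. Therefore
\[
w(\Phi\cl K)\le\sqrt{2m}\,w(\cl K)+\sqrt2\,\epsilon m\le3\epsilon m .
\]
Apply Cor.~\ref{cor:lpd} with $\cl J=\Phi\cl K$ and $u=\epsilon m/\delta\ge\epsilon^2m$. Writing $\beta=\sqrt{(1+\delta)\epsilon}$, we have $\kappa\le2\beta\sqrt m$.

Let $h=\hat x-x$. As $\hat x$ is at least as close to $\frac1m\Phi^\top y$ as $x$ is,
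\[
\|h\|^2\le2\scp{\tfrac1m\Phi^\top y-x}h=q(\hat x)-q(x)-q(h)+\tfrac2m\scp{\Emap(\Phi x)}{\Phi h}.
\]
The vectors $\hat x,x,h$ lie in $\cl K-\cl K$, because $0\in\cl K$. In particular, $\|\Phi h\|\le\sqrt m\,(\|h\|+\beta)$. If $\|h\|\ge\beta$, then \eqref{eq:hyp} and \eqref{eq:homog} give $\|h\|^2\le3\epsilon+136\beta\|h\|\le139\beta\|h\|$.
\end{proof}

Now let $\cl K$ be compact, convex and symmetric with $\|\cl K\|=1$, and let $\Phi$ have a RIP matrix distribution. Use \eqref{eq:distr} with $(\cl S,\theta)=(2\cl K,\epsilon/4)$ and with $(\cl S,\theta)=(2\cl K\cap\epsilon\B^n,1)$. This shows that \eqref{eq:hyp} holds with probability at least $1-2\zeta$ once $m\gtrsim\epsilon^{-2}w(\cl K)^2\cl P_{\log}$. For the same error, \cite{XJ} needs $\epsilon^{-8}$ in place of $\epsilon^{-2}$. We have proved the following.
\begin{quote}\em
For every RIP matrix distribution, with high probability and up to logarithmic factors, PBP satisfies
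\[
\sup_{x\in\cl K}\|\hat x-x\|=O\Big((1+\delta)^{1/2}\big(w(\cl K)^2/m\big)^{1/4}\Big).
\]
\end{quote}

\section{Distance between consistent measurement vectors}\label{sec:cons}

In this section, $\cl N\subset\R^n$ is a fixed finite non-empty set, $u\ge1$, and $H_0=\log|\cl N|+u$. We call $(x,x',R)$ \emph{admissible} if $R>0$, the signals $x,x'$ are consistent, and both lie in $z+R\,\B_\sharp$ for some $z\in\cl N$. The bounds below hold for all $R$ at once, so $R$ may later depend on the reconstruction error.

\subsection{General RIP matrices}

\begin{proposition}\label{prop:l2}
If $\Phi$ has the RIP of order $2$, then, with probability at least $1-e^{-u}$, every admissible triple satisfies
\[
\|\Phi(x-x')\|^2\lesssim\delta R\sqrt{md\log(2n)}+\delta^2H_0 .
\]
\end{proposition}

\begin{proof}
The ball $\B_\sharp$ is the convex hull of $\Sigma_1\cap\B^n$. By Sudakov--Fernique and the usual bounds on $\E\|g\|_\flat$,
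\[
w(\Phi\B_\sharp)\le\sqrt{3m/2}\;\E\|g\|_\flat\le W:=2\sqrt{md\log(2n)}.
\]
For $z\in\cl N$ and integers $l\ge0$, apply Cor.~\ref{cor:lpd} to $\Phi(z+R_l\B_\sharp)$, with $R_l=2^l\delta/W$ and with $H_0+l+1$ in place of $u$. The failure probabilities sum to less than $e^{-u}$, and $\kappa^2\le\delta^2(2^{l+1}+H_0)$. Given $R$, the least $l$ with $R_l\ge R$ has $2^l\le1+2RW/\delta$.
\end{proof}

\subsection{Matrices with bounded rows}

\begin{lemma}[Counting large differences]\label{lem:count}
Let $t,u>0$, and let $\cl J,\cl G\subset\R^m$ with $\cl G$ finite. Suppose that each point of $\cl J$ is within $\ell_\infty$-distance $t/8$ of $\cl G$. With probability at least $1-e^{-u}$, all consistent $a,a'\in\cl J$ satisfy
\[
|\{i:|a_i-a'_i|>t\}|\le\frac{2\delta}t\big(2\log|\cl G|+u\big).
\]
\end{lemma}

\begin{proof}
The count is zero if $t\ge\delta$, so assume $t<\delta$. For $b,b'\in\cl G$, let $I=\{i:|b_i-b_i'|>3t/4\}$ and $c=(b+b')/2$. Call the pair \emph{unseparated} if
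\[
\cl Q(c_i-t/4+\xi_i)=\cl Q(c_i+t/4+\xi_i)\qquad\text{for all }i\in I.
\]
This event has probability $(1-\frac t{2\delta})^{|I|}\le\exp(-\frac{t|I|}{2\delta})$. By a union bound, with probability at least $1-e^{-u}$, every unseparated pair has $|I|\le\frac{2\delta}t(2\log|\cl G|+u)$.

Let $a,a'$ be consistent, and let $b,b'\in\cl G$ approximate them. For $i\in I$, the interval between $a_i$ and $a_i'$ contains $[c_i-t/4,c_i+t/4]$. As $\cl Q$ is monotone, the pair $(b,b')$ is unseparated. Finally, $|a_i-a_i'|>t$ implies $i\in I$.
\end{proof}

\begin{proposition}[Profile of a consistent difference]\label{prop:profile}
Let $\Phi$ be any non-zero matrix. With probability at least $1-e^{-u}$, the following bounds hold for every admissible triple, with $b=\Phi(x-x')$, and for all $t,T>0$:
\begin{align}
N(t):=|\{i:|b_i|>t\}|&\lesssim\frac\delta t\Big(\frac{\mu^2R^2L_0}{t^2}+H_0\Big),\label{eq:profile}\\
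\frac1m\sum_i\min(|b_i|,T)^2&\lesssim\Big(\frac{\delta\mu^2R^2L_0}m\Big)^{2/3}+\frac{\delta H_0T}m,\label{eq:trunc}\\
\frac1m\|b\|^2&\lesssim\Big(\frac{\delta\mu^2R^2(L_0+H_0)}m\Big)^{2/3}.\label{eq:full}
\end{align}
\end{proposition}

\begin{proof}
Let $t_j=2^{-j}\delta$ for $0\le j\le\lceil\log_2m\rceil$; there are at most $m$ such indices. Fix $j$, a point $z\in\cl N$ and an integer $l\ge0$. By Lemma~\ref{lem:cover}, the set $\Phi(z+2^lt_j\mu^{-1}\B_\sharp)$ has an $\ell_\infty$-covering of radius $t_j/8$ and log-cardinality at most $128\cdot4^lL_0$.

Apply Lemma~\ref{lem:count} at level $t_j$, with $H_0+\log(2m)+l$ in place of $u$. The failure probabilities, summed over $z,j,l$, are less than $e^{-u}$. Outside these failures,
\begin{equation}\label{eq:dyadic}
N(t_j)\lesssim\frac\delta{t_j}\big(4^lL_0+H_0\big)\qquad\text{whenever }\mu R\le2^lt_j .
\end{equation}

We have $N(t)=0$ for $t\ge\min(\delta,2\mu R)$, so assume $t<\min(\delta,2\mu R)$. If $t<\delta/m$, the right side of \eqref{eq:profile} is at least $m/4$ and there is nothing to prove. Otherwise, choose $j$ with $t_j\le t<2t_j$, and the least $l\ge0$ with $\mu R\le2^lt_j$. Then $2^l\le4\mu R/t$, and \eqref{eq:profile} follows from $N(t)\le N(t_j)$ and \eqref{eq:dyadic}.

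For any $\tau>0$, using $N(t)\le m$ below $\tau$ and \eqref{eq:profile} above it,
\[
\sum_i\min(|b_i|,T)^2=\int_0^T2tN(t)\,dt\lesssim m\tau^2+\frac{\delta\mu^2R^2L_0}\tau+\delta H_0T .
\]
The choice $\tau^3=\delta\mu^2R^2L_0/m$ gives \eqref{eq:trunc}. Since $N(t)=0$ for $t\ge2\mu R$, \eqref{eq:profile} also implies $N(t)\lesssim\delta\mu^2R^2(L_0+H_0)/t^3$ for all $t>0$. The same integration then gives \eqref{eq:full}.
\end{proof}

\section{CoBP error decay analysis}\label{sec:cobp}

\subsection{General guarantees}

The uniform rate on $\Sigma_k$ depends on how strongly $\Phi v$ can concentrate on a few entries.

\begin{definition}[Flatness]
The matrix $\Phi$ is \emph{$\gamma$-flat} on $\cl U_k$ if $\frac1m\sum_i\min(|\scp{\varphi_i}v|,\gamma)^2\ge\frac1{16}$ for all $v\in\cl U_k$.
\end{definition}

Flatness forces $\gamma\ge1/4$. By \eqref{eq:RE}, every matrix with the RIP of order $576k$ is $4\mu\sqrt k$-flat.

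\begin{theorem}[CoBP for RIP matrices]\label{thm:cobp}
In either model, let $\Phi$ have the RIP of order $s\ge576k$. Given $u\ge1$, put
\[
L=\log(2n)\log(2m+1)+u,\qquad H=kd\log\big(9n(1+m/\delta)\big)+u .
\]
Each of the following statements about the solutions $\hat x$ of \eqref{eq:cobp} holds with probability at least $1-e^{-u}$.
\begin{itemize}
\item[(a)] For all $x\in\B^n$,
\[
\|\hat x-x\|\le\frac{\sigma_k(x)}{\sqrt k}+C\delta\sqrt{\frac Hm}.
\]
\item[(b)] For all $x\in\R^n$,
\[
\|\hat x-x\|\le\frac{6\|x\|_\sharp}{\sqrt s}+C\Big(\frac{\delta\mu^2L\|x\|_\sharp^2}m\Big)^{1/3}.
\]
\item[(c)] For a signal $x\in\R^n$ fixed in advance,
\[
\|\hat x-x\|\le\frac{\sigma_k(x)}{\sqrt k}+C\delta\,\frac{\mu^2kL}m.
\]
\item[(d)] If $\Phi$ is $\gamma$-flat on $\cl U_k$, then for all $x\in\B^n$,
\[
\|\hat x-x\|\le\frac{\sigma_k(x)}{\sqrt k}+C\delta\,\frac{\mu^2kL+\gamma H}m.
\]
\end{itemize}
\end{theorem}

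\begin{proof}
By Sec.~\ref{sec:decoders}, it suffices to bound $r=\|h\|$ for a competitor $x'=x+h\ne x$ of $x$.

For (b), take $\cl N=\{0\}$ and $R=\|x\|_\sharp$ in \eqref{eq:full}. Then use \eqref{eq:shell} with $\|h\|_\sharp\le2R$.

In the other parts we may assume $r>\sigma_k(x)/\sqrt k$. Then \eqref{eq:cone} gives $\|h\|_\sharp\le4\sqrt k\,r$, that is, $h/r\in\cl U_k$.

For (c), take $\cl N=\{x\}$ and $R=4\sqrt k\,r$. By \eqref{eq:RE} and \eqref{eq:full}, $r^2\lesssim(\delta\mu^2kr^2L/m)^{2/3}$. Hence $r\lesssim\delta\mu^2kL/m$.

For (a) and (d), let $\cl N$ be the net in \eqref{eq:net} with $\eta=\min(1,\delta/m)$, so that $H_0\lesssim H$. Both claims hold if $r\le\eta$, so assume $r>\eta$. Choose $z\in\cl N$ with $\|x_{[k]}-z\|\le\eta$. Since $x_{[k]}-z\in\Sigma_{2k}$,
\[
\|x-z\|_\sharp\le\sigma_k(x)+\sqrt{2k}\,\eta\le3\sqrt k\,r .
\]
Thus $(x,x',7\sqrt k\,r)$ is admissible. Prop.~\ref{prop:l2} and \eqref{eq:RE} give
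\[
mr^2\lesssim\delta r\sqrt{mkd\log(2n)}+\delta^2H,
\]
which proves (a). Flatness and \eqref{eq:trunc} with $T=\gamma r$ give
\[
r^2\lesssim\big(\delta\mu^2kr^2L/m\big)^{2/3}+\delta\gamma Hr/m .
\]
One of the two terms on the right is at least $cr^2$, which proves (d).
\end{proof}

\subsection{Decay rates in a few special cases}

Let $m\le n$, and consider two constructions in the vector model.
\begin{itemize}
\item (\emph{partial orthogonal}) $\Phi$ consists of $m$ rows of $\sqrt n\,U$ drawn uniformly without replacement, where $U$ is orthogonal and $\max_{ij}|U_{ij}|\le2/\sqrt n$. The DCT and Hadamard matrices qualify.
\item (\emph{partial circulant}) $\Phi$ consists of $m$ fixed rows of the circulant matrix generated by $n$ independent uniform signs.
\end{itemize}
In both cases $\mu\le2$, and the RIP of order $s\ge3$ holds with probability at least $1-C/n$ when $m\ge Cs\log^4n$; see \cite[Ch.~12]{FR} and \cite[Thm.~1.1]{KMR}.

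\begin{corollary}\label{cor:cases}
Let $Ck\log^4n\le m\le n$ and $\lambda=\log(n+1/\delta)$. For both constructions, each of the following bounds on the CoBP error holds with probability at least $1-C/n$ over $(\Phi,\xi)$:
\begin{align*}
\sup_{x\in\cS_k}\|\hat x-x\|&\lesssim\Big(\frac{\delta k\log^2n}m\Big)^{1/3}+\Big(\frac{k\log^4n}m\Big)^{1/2},\\
\|\hat x-x\|&\lesssim\frac{\delta k\log^2n}m\qquad\text{for a fixed }x\in\Sigma_k,\\
\sup_{x\in\Sigma_k\cap\B^n}\|\hat x-x\|&\lesssim\delta\min\Big\{\frac{k\log^2n+k^{3/2}\lambda}m,\ \Big(\frac{k\lambda}m\Big)^{1/2}\Big\}.
\end{align*}
For the partial circulant construction, with the same probability,
\[
\sup_{x\in\Sigma_k\cap\B^n}\|\hat x-x\|\lesssim\frac{\delta k\lambda\log^2n}m .
\]
\end{corollary}

\begin{proof}
Apply Thm.~\ref{thm:cobp} with $s=\lfloor cm/\log^4n\rfloor$ and $u=\log(2n)$, so that $L\lesssim\log^2n$ and $H\lesssim k\lambda$. In (d), take $\gamma=4\mu\sqrt k$ in general. For circulant matrices take $\gamma=C\log^2n$, as Lemma~\ref{lem:circ} allows.
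\end{proof}

In the matrix model, suppose that $\Phi$ has the RIP of order $576k$ and that the measurement matrices $\varphi_i$ have operator norm $O(\sqrt{n_1+n_2})$. Then Thm.~\ref{thm:cobp}(c) recovers a fixed rank-$k$ matrix up to $O(\delta k(n_1+n_2)L/m)$.

\section{Optimality of the decay rates}\label{sec:lower}

We work in the vector model with $m\le n$. A \emph{decoder} is any measurable function of $(y,\Phi,\xi)$. If two signals are consistent, every decoder errs on one of them by at least half their distance. For compressible signals we consider the range
\begin{equation}\label{eq:range}
2\sqrt{k/m}\le\delta\le\sqrt{m/k}.
\end{equation}
In this range the term $(\delta k/m)^{1/3}$ dominates the first bound of Cor.~\ref{cor:cases}, up to logarithms.

\subsection{The limits of the RIP alone}

\begin{proposition}\label{prop:block}
Let $m$ be even, let $G$ be a standard Gaussian matrix of size $\frac m2\times(n-\frac m2)$, and set
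\[
\Phi=\begin{pmatrix}\sqrt m\,I_{m/2}&0\\0&\sqrt2\,G\end{pmatrix}.
\]
This is a RIP matrix distribution for every bounded symmetric set. For every $G$, every $\xi\in\R^m$ and every decoder, the worst-case error is
\begin{itemize}
\item at least $\frac16\delta(k/m)^{1/2}$ on $\Sigma_k\cap\B^n$, if $k\le m/2$ and $\delta\le\sqrt{m/k}$;
\item at least $\frac19\delta^{1/2}(k/m)^{1/4}$ on $\cS_k$, if \eqref{eq:range} holds.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v''$ consist of the last $n-m/2$ entries of $v$. Then $q(v)=\frac2m\|Gv''\|^2-\|v''\|^2$, and the map $v\mapsto v''$ increases neither radius nor width. For $u\ge1$, the matrix deviation inequality \cite{LMPV} therefore gives, with probability at least $1-e^{-u}$,
\[
\sup_{v\in\cl S}|q(v)|\lesssim\Delta(\Delta+\|\cl S\|),\qquad\Delta=\big(w(\cl S)+\sqrt u\,\|\cl S\|\big)/\sqrt m .
\]
This implies \eqref{eq:distr}.

Let $p\le m/2$. For each $i\le p$ there is a sign $\varepsilon_i$ with $\cl Q(\xi_i+\varepsilon_i\delta/3)=\cl Q(\xi_i)$. Hence $x=\frac\delta{3\sqrt m}(\varepsilon_1,\dots,\varepsilon_p,0,\dots,0)$ is consistent with $0$. Taking $p=k$ proves the first bound. Under \eqref{eq:range}, take $p=\lfloor\sqrt{km}/\delta\rfloor\in[k,m/2]$. Then $\|x\|_1\le\sqrt k$ and $\frac1{18}\delta\sqrt{k/m}\le\|x\|^2\le1$, which proves the second.
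\end{proof}

Since $w(\cS_k)^2\lesssim k\log n$, the exponents in Thm.~\ref{thm:pbp} and Thm.~\ref{thm:cobp}(a) cannot be improved.

\subsection{A lower bound for all normalized matrices}

The uniform lower bound of order $k/m$ is classical \cite{BJKS}. Obtaining the exponent $1/3$ from a small high-dimensional subset of $\cS_k$ follows \cite{CMY}. The version below applies to deterministic matrices and to a fixed signal.

\begin{proposition}\label{prop:info}
Suppose that the columns of $\Phi$ have norm at most $\sqrt{2m}$, and fix a decoder.
\begin{itemize}
\item If $k\le n$ and $\delta k\le m$, some $x\in\Sigma_k\cap\B^n$ has $\Prob[\|\hat x-x\|\ge c\,\delta k/m]\ge1/4$.
\item If \eqref{eq:range} holds, some $x\in\cS_k$ has $\Prob[\|\hat x-x\|\ge c\,(\delta k/m)^{1/3}]\ge1/4$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $1\le p\le n$ and $\tau=\delta\sqrt p/(400m)$. Draw $X$ uniformly from $\{\pm\tau\}^p\times\{0\}^{n-p}$, and let $Y=\Amap(X)$. The variable $a_i=\scp{\varphi_i}X$ is a Rademacher sum. By Cauchy--Schwarz, the standard deviations $\nu_i$ of these variables satisfy $\sum_i\nu_i\le\tau m\sqrt{2p}$.

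Write $\mathsf H$ and $\mathsf I$ for Shannon entropy and mutual information. The binary entropy obeys $\mathsf h(\theta)\le2\sqrt{\min(\theta,1-\theta)}$. Given $\xi_i$, the value $Y_i$ is determined by the indicators of the events $a_i\ge j\delta-\xi_i$, $j\in\Z$. Subadditivity of entropy, averaging over $\xi_i$, and Hoeffding's inequality give
\[
\mathsf H(Y_i\mid\xi_i)\le\frac1\delta\int_\R\mathsf h\big(\Prob[a_i\ge t]\big)\,dt\le\frac2\delta\int_\R e^{-t^2/(4\nu_i^2)}\,dt\le\frac{8\nu_i}\delta ,
\]
the entropy being zero if $\nu_i=0$. Consequently $\mathsf I(X;Y\mid\xi)\le8\tau m\sqrt{2p}/\delta\le p/32$.

Let $\pi_j$ be the probability that $\hat x_j$ and $X_j$ have different signs, counting $0$ as positive. Independence of the $X_j$, Fano's inequality and Pinsker's inequality yield
\[
\mathsf I(X;Y\mid\xi)\ge\sum_{j\le p}\big(\log2-\mathsf h(\pi_j)\big)\ge2\sum_{j\le p}\big(\tfrac12-\pi_j\big)^2 .
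\]
So the expected number of wrong signs is at least $3p/8$. This number never exceeds $p$, so it is at least $p/8$ with probability at least $1/4$. Hence, for some value $x$ of $X$, the error is at least $\tau\sqrt{p/8}\asymp\delta p/m$ with probability at least $1/4$.

The first claim is the case $p=k$. For the second, take $p=\lfloor(km^2/\delta^2)^{1/3}\rfloor$. Under \eqref{eq:range}, we have $1\le p\le m$, $\|X\|_1\le\sqrt k$ and $\|X\|\le(\delta k/m)^{1/3}\le1$.
\end{proof}

\subsection{The cost of uniformity for Hadamard matrices}

Let $n$ be a power of two. We index the coordinates by the vector space $\mathbb F_2^{\log_2n}$, so that the Hadamard matrix has entries $(-1)^{\omega\cdot j}$.

\begin{theorem}\label{thm:had}
Let $\Phi$ consist of any $m$ distinct rows of the Hadamard matrix, let $3\le k\le m$, and let $\delta\le1/2$. For every $\xi\in\R^m$ there are consistent $x,x'\in\Sigma_k\cap\B^n$ with
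\[
\|x-x'\|\gtrsim\delta\min\Big\{\frac{k^{3/2}}{m\log m},\ \Big(\frac k{m\log m}\Big)^{1/2}\Big\}.
\]
\end{theorem}

The difference $x'-x$ will be a modulated subspace indicator, the classical extremal vector for the uncertainty principle. Few rows see it. We then use Maurey's empirical method to choose $x$ so that those rows stay away from the thresholds.

\begin{proof}
Put $p=\lfloor k/3\rfloor$ and $\ell=p/(22\log(4m))$; the number $\ell$ need not be an integer. Let $s$ be the largest power of two not exceeding $\min(p,m/\ell)$, and set $\rho=\delta\ell s/(6m)\le\delta/6$.

\emph{The difference.} Take a subspace $V$ of the index space with $|V|=s$. Its annihilator $V^\perp$ has $s$ cosets. So for some $\omega_0$, the set $I$ of rows of $\Phi$ lying in $\omega_0+V^\perp$ has $|I|\le m/s$. Define $h_j=(\rho/s)(-1)^{\omega_0\cdot j}$ for $j\in V$, and $h_j=0$ otherwise. Then
\[
\Phi h=\rho\,\mathbf 1_I,\qquad\|h\|=\frac\rho{\sqrt s}\ge\frac\delta{6\sqrt2}\min\Big\{\frac{\ell\sqrt p}m,\ \sqrt{\frac\ell m}\Big\}.
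\]
It remains to find $x\in\Sigma_{p+1}$ with $\|x\|\le\delta+2\rho$ and
\begin{equation}\label{eq:margin}
\dist\big((\Phi x+\xi)_i,\delta\Z\big)\ge2\rho\qquad\text{for all }i\in I .
\end{equation}
Indeed, $x$ and $x'=x+h$ are then consistent. They have at most $2p+1\le k$ non-zero entries and norm at most $\delta+3\rho\le1$.

\emph{A correction in measurement space.} For $\tau$ uniform on $[0,\delta)$, the set
\[
D=\{i\in I:\dist(\tau+\xi_i,\delta\Z)<3\rho\}
\]
has expected size $6\rho|I|/\delta\le\ell$. Fix $\tau$ with $|D|\le\ell$. As $3\rho\le\delta/2$, there is $v\in\R^m$ supported on $D$, with $\|v\|_\infty\le3\rho$, such that $\dist(\tau+\xi_i+v_i,\delta\Z)\ge3\rho$ for all $i\in I$.

\emph{A sparse vector realizing it.} Let $f=\Phi^\top v$. Since $\Phi\Phi^\top=nI_m$, we have $\frac1n\|f\|^2=\|v\|^2\le9\rho^2\ell$. Also $\|f\|_\infty\le\|v\|_1\le3\rho\ell$. Draw indices $j_1,\dots,j_p$ independently and uniformly, and put
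\[
z=\frac1p\sum_{l=1}^pf_{j_l}e_{j_l},
\]
where $(e_j)$ is the standard basis. Then $\E\Phi z=v$. Each $(\Phi z-v)_i$ is an average of $p$ independent centered variables, bounded by $6\rho\ell$ and of variance at most $9\rho^2\ell$. Bernstein's inequality gives
\[
\Prob\big[\|\Phi z-v\|_\infty>\rho\big]\le2m\exp\big(-p/(22\ell)\big)=\tfrac12 .
\]
Moreover, $\E\|z\|^2\le\|v\|^2(1/n+1/p)\le18\rho^2\ell/p\le\rho^2$, so $\Prob[\|z\|>2\rho]\le1/4$. Some realization therefore has $\|\Phi z-v\|_\infty\le\rho$ and $\|z\|\le2\rho$.

The column of $\Phi$ indexed by $0$ consists of ones. Hence $x=\tau e_0+z$ satisfies \eqref{eq:margin}, and it has the required sparsity and norm.
\end{proof}

\section{Conclusion and perspectives}

Under the RIP alone, the optimal exponents for the dithered model \eqref{eq:model} are $1/4$ on convex sets and $1/2$ on sparse vectors. Bounded entries raise them to $1/3$ for compressible signals and to $1$ for a fixed sparse signal, and one linear program attains both. Uniformly over sparse signals, circulant and Hadamard matrices have different optimal rates, although their RIP guarantees agree up to logarithms.

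Several questions remain. We have not optimized the logarithmic factors. We do not know whether structured matrices reach the exponent $1/3$ on all convex sets, since our proof uses a covering bound specific to $\ell_1$ and nuclear norm balls. Finally, CoBP requires exact consistency. It would be useful to obtain the same rates for a method that tolerates corrupted observations.

\appendix

\section{Covering the image of the unit ball}

\begin{lemma}\label{lem:cover}
In either model, for every non-zero $\Phi$ and $t>0$, the set $\Phi\B_\sharp$ can be covered by at most $\exp(2\mu^2L_0/t^2)$ $\ell_\infty$-balls of radius $t$.
\end{lemma}

\begin{proof}
For a vector $z$, let $\tilde z=\mathrm{diag}(z,-z)$. For a matrix, let $\tilde z=\left(\begin{smallmatrix}0&z\\z^\top&0\end{smallmatrix}\right)$. Put $\psi(z)=\log\mathrm{tr}\,e^{\tilde z}$, so that $\psi(z)\ge\|z\|_\flat$ and $\psi(0)\le\log(2n)$. Let $\varrho_z=e^{\tilde z}/\mathrm{tr}\,e^{\tilde z}$, and define $P(z)\in\R^n$ by $\scp{P(z)}v=\mathrm{tr}(\varrho_z\tilde v)$.

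The eigenvalues of $\tilde v$ lie in $[-\|v\|_\flat,\|v\|_\flat]$. The Golden--Thompson inequality and Hoeffding's lemma thus give
\[
\psi(z+v)-\psi(z)\le\log\mathrm{tr}(\varrho_ze^{\tilde v})\le\scp{P(z)}v+\tfrac12\|v\|_\flat^2 .
\]
Fix $x\in\B_\sharp$ and start from $z=0$. While some $i$ has $|\scp{\varphi_i}{P(z)-x}|>t$, replace $z$ by
\[
z-\frac t{\mu^2}\,\mathrm{sign}\big(\scp{\varphi_i}{P(z)-x}\big)\,\varphi_i .
\]
Each step lowers the non-negative quantity $\psi(z)-\scp zx$ by at least $t^2/(2\mu^2)$. The procedure therefore stops after at most $M=\lfloor2\mu^2\log(2n)/t^2\rfloor$ steps, and then $\|\Phi P(z)-\Phi x\|_\infty\le t$. As $x$ varies, the final $z$ takes at most $(2m+1)^M$ values.
\end{proof}

\section{Flatness of partial circulant matrices}

\begin{lemma}\label{lem:circ}
Let $\Phi$ be the partial circulant matrix of Sec.~\ref{sec:cobp}, with $Ck\log^4n\le m\le n$. With probability at least $1-C/n$, it is $(C\log^2n)$-flat on $\cl U_k$.
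\end{lemma}

\begin{proof}
Let $\varepsilon\in\{\pm1\}^n$ be the generator, so that $\Phi v$ is a restriction of the cyclic convolution $\varepsilon*v$. For $1\le p\le m$, set
\[
Z=\sup_{v,b\in\cS_p}\scp{\varepsilon*v}b=\sup_{v,b\in\cS_p}\scp\varepsilon{v\star b},\qquad(v\star b)_l=\sum_jv_jb_{j+l}.
\]
Let $F$ be the unnormalized discrete Fourier matrix. By Parseval's identity, the set $\cl T=\{v\star b:v,b\in\cS_p\}$ has radius at most $\sqrt p$, and
\[
\|v\star b-v'\star b'\|\le\|F(v-v')\|_\infty+\|F(b-b')\|_\infty\qquad\text{for }v,b,v',b'\in\cS_p.
\]
Apply Lemma~\ref{lem:cover} to the $2n\times n$ matrix formed by the real and imaginary parts of $F$. It follows that $\cl T$ has Euclidean $t$-nets of log-cardinality at most $Cp\,t^{-2}\log^2n$. Dudley's entropy bound, stopped at the scale $\alpha=\sqrt{p/n}$ \cite[Thm.~5.22]{W}, gives
\[
\E Z\lesssim\alpha\sqrt n+\int_\alpha^{2\sqrt p}\frac{\sqrt p\,\log n}t\,dt\lesssim\sqrt p\,\log^2n .
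\]
By \eqref{eq:hoeff}, $Z\le\gamma\sqrt p$ with probability at least $1-1/n$, where $\gamma=C\log^2n\ge1$.

Choose $p=\lfloor m/(16\gamma^2)\rfloor$. The assumption on $m$ gives $p\ge16k$, so $\cl U_k\subset\cS_p$. Let $v\in\cl U_k$. The $p$ largest entries of $\Phi v$ in magnitude have squared norm at most $Z^2\le m/16$. All its other entries have magnitude at most $Z/\sqrt p\le\gamma$. On the RIP event, \eqref{eq:RE} shows that these other entries have squared norm at least $m/8-m/16=m/16$.
\end{proof}

\end{document}
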